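\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GrMod}{GrMod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NMF}{NMF}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\newcommand{\uCM}{\underline{\CM}}
\newcommand{\uGrMod}{\underline{\GrMod}\,}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uNMF}{\underline{\NMF}}
\newcommand{\uPair}{\underline{\Pair}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
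\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Noncommutative Kn\"orrer Periodicity]
{A Short Proof of Noncommutative Kn\"orrer's Periodicity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori and Ueyama extended Kn\"orrer's periodicity theorem to hypersurfaces in a noetherian AS-regular algebra $S$.
We give a short proof of their theorem.
On a module over $S[u;\sigma][v;\tau]/(f+uv)$, the actions of $u$ and $v$ form a factorization of $-f$ over $S$.
Kn\"orrer's functor is left adjoint to this forgetful functor, and the unit and the counit can be computed by hand.
The proof uses no double branched cover, group action or Krull-Schmidt theorem.
As a result, the periodicity for $f+uv$ holds over every field, and it requires neither that $f$ have even degree nor that its normalizing automorphism have a square root.
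\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $S=k[[x_1,\dots,x_n]]$, and $0\neq f\in(x_1,\dots,x_n)^2$.
By a theorem of Eisenbud \cite{Ei}, the stable category $\uCM(S/(f))$ of maximal Cohen-Macaulay modules can be described by the ways of writing $f$ times an identity matrix as a product of two square matrices over $S$.
Kn\"orrer used this description to compare hypersurfaces of different dimensions.

\begin{theorem}[{\cite[Theorem 3.1]{Kn}}]
If $k$ is algebraically closed and $\operatorname{char}k\neq2$, then $\uCM(S/(f))\cong\uCM(S[[u,v]]/(f+u^2+v^2))$.
\end{theorem}

In noncommutative algebraic geometry, one takes for $S$ a noetherian AS-regular algebra and for $f$ a homogeneous regular normal element of positive degree.
Such an element comes with an automorphism $\nu$ of $S$, defined by $af=f\nu(a)$.
Eisenbud's theorem was carried over to this setting in \cite{CCKM} and \cite{MU1}.
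In the notation of the latter, it reads $\uNMF^{\ZZ}_S(f)\cong\uCM^{\ZZ}(S/(f))$.
Mori and Ueyama then obtained the corresponding periodicity theorem.

\begin{theorem}[{\cite[Theorems 1.3 and 3.9]{MU2}}]\label{thm.MU}
Assume that $k$ is algebraically closed, $\operatorname{char}k\neq2$, and $\deg f$ is even.
Let $\sigma$ be a graded algebra automorphism of $S$ which fixes $f$ and satisfies $\sigma^2=\nu$, and put $T=S[u;\sigma][v;\sigma]$ with $\deg u=\deg v=\frac12\deg f$.
Then Kn\"orrer's functor $\underline{\cH}:\uNMF^{\ZZ}_S(f)\to\uNMF^{\ZZ}_T(f+uv)$ is an equivalence, and
\[
\uCM^{\ZZ}(S/(f))\cong\uNMF^{\ZZ}_S(f)\cong\uNMF^{\ZZ}_T(f+u^2+v^2)\cong\uCM^{\ZZ}(T/(f+u^2+v^2)).
\]
\end{theorem}

Our purpose is to prove this theorem in a simpler way.
Section 2 fixes the notation and recalls the noncommutative Eisenbud theorem, which is the only input beyond standard ring theory.

Section 3 establishes the following more general statement, from which Theorem \ref{thm.MU} follows by a change of variables.

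\begin{theorem}[Theorem \ref{thm.main}]\label{thm.intro}
Let $k$ be any field.
Let $\sigma,\tau$ be graded algebra automorphisms of $S$ which fix $f$ and satisfy $\sigma\tau=\tau\sigma=\nu$, and put $T=S[u;\sigma][v;\tau]$, where $u$ and $v$ have positive degrees with sum $\deg f$.
Then $\underline{\cH}:\uNMF^{\ZZ}_S(f)\to\uNMF^{\ZZ}_T(f+uv)$ is an equivalence.
\end{theorem}

The idea is that a module $M$ over $R=T/(f+uv)$ is already a factorization $UM=(u:M\rightleftarrows M:v)$ of $-f$ over $S$, usually of infinite rank.
Conversely, a factorization $P=(X\rightleftarrows Y)$ extends to a chain
\[
\cdots\rightleftarrows Xv^2\rightleftarrows Xv\rightleftarrows X\rightleftarrows Y\rightleftarrows Yu\rightleftarrows Yu^2\rightleftarrows\cdots
\]
whose other links are trivial factorizations.
The sum of the terms of the chain is an $R$-module $LP$, namely the cokernel of Kn\"orrer's matrix, and $L$ is left adjoint to $U$.
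The sum of the links is $ULP$, which gives full faithfulness.
For a maximal Cohen-Macaulay module $M$, the counit $LUM\to M$ is surjective with free kernel, and Nakayama's lemma cuts $UM$ down to finite rank.
This gives density.

In \cite{MU2}, full faithfulness is proved by translating stable morphisms into extensions and reducing block matrices, as in \cite{Y}.
Density is imported from \cite[Theorem 5.11]{CKMW}, which follows indecomposable factorizations through two double branched covers.
The first step allows general $(\sigma,\tau)$, while the second accounts for the hypotheses of Theorem \ref{thm.MU}.
For central quadrics, there are proofs by Clifford deformations \cite{HY}, \cite{HMY}.
The work closest to ours is that of Chen and Wu \cite[Theorem I]{CW}.
They prove an ungraded periodicity theorem for factorizations by arbitrary projective modules, over any ring in which $2$ is invertible, given a square root of $\nu$ fixing $f$.
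Their proof passes through a double branched cover and equivariantizations for several actions of the group of order two, and on matrix factorizations it gives an equivalence up to retracts.
Our proof adjoins $u$ and $v$ at once, and one adjunction takes the place of these intermediate categories.

Several of the ingredients have precedents.
Reading off a factorization from the action of a new variable goes back to \cite[Proposition 2.1]{Kn}.
Inverses of Kn\"orrer's functor with values in factorizations of infinite rank appear in \cite{DM} and \cite{CW}, and the pairs of Definition \ref{def.pair} are a graded, semilinear form of the module factorizations of \cite{Ch}.
The chain above has the familiar shape of a weight module over a generalized Weyl algebra \cite{Ba}.
For commutative power series rings, the periodicity for $f+uv$ in arbitrary characteristic is due to Solberg \cite{So}.

\section{Preliminaries}

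\subsection{Terminology and Notation}

All algebras are over a field $k$ and are connected graded, that is, $A=k\oplus A_1\oplus A_2\oplus\cdots$.
Modules are $\ZZ$-graded right modules, and bases of free modules are homogeneous and may be infinite.
The $A$-modules and their degree preserving homomorphisms form the category $\GrMod A$.

The \emph{factor category} of an additive category by a class of objects closed under finite direct sums is obtained by killing the morphisms which factor through that class.
We write $\uHom$ for its morphism groups.
The factor category of $\GrMod A$ by all free modules is written $\uGrMod A$.

An algebra $S$ is \emph{AS-regular} if it has finite global dimension $n$ and, on both sides, $\Ext^i_S(k,S)$ is zero for $i\neq n$ and one-dimensional for $i=n$.
Let $S$ be noetherian AS-regular and $A=S/(f)$, where $f$ is a homogeneous element of positive degree which is regular (not a zero divisor) and normal ($Sf=fS$).
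A finitely generated $A$-module $M$ is \emph{maximal Cohen-Macaulay} if $\Ext^i_A(M,A)=0$ for all $i\geq1$.
The stable category $\uCM^{\ZZ}(A)$ is the factor category of the category of such modules by the free modules of finite rank.
It is a full subcategory of $\uGrMod A$, because a map from a finitely generated module to a free module lands in a free summand of finite rank.

For an $S$-module $X$, put $\ol X=X\otimes_Sk=X/XS_{\geq1}$.
We use the graded Nakayama lemma in the following form.

\begin{lemma}\label{lem.nak}
Let $X$ be a bounded below $S$-module with $\Tor_1^S(X,k)=0$, for example a summand of a bounded below free module.
Then $X$ is free, and any homogeneous lift of a basis of $\ol X$ is a basis of $X$.
\end{lemma}

\begin{proof}
A bounded below module $N$ with $\ol N=0$ is zero, as one sees in its lowest degree.
The lift defines a map $F\to X$ from a bounded below free module such that $\ol F\to\ol X$ is bijective.
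Apply the first sentence to its cokernel and then, using $\Tor_1^S(X,k)=0$, to its kernel.
\end{proof}

\subsection{Noncommutative Matrix Factorizations}

Let $f\in S_d$ be regular normal with $d>0$, and let $\nu$ be the graded automorphism of $S$ with $af=f\nu(a)$ for $a\in S$.
Note that $\nu(f)=f$.
A map between free modules with given finite bases is identified with its matrix, which acts on columns from the left.
Automorphisms of $S$ act on matrices entrywise.

\begin{definition}[{\cite[Definitions 2.1, 6.3 and Remark 2.2]{MU1}}]
An object of $\NMF^{\ZZ}_S(f)$ is a sequence $\phi=\{\phi^i:F^{i+1}\to F^i\}_{i\in\ZZ}$ in $\GrMod S$ such that
\[
F^i=\bigoplus_{s=1}^rS(-m_{is}),\qquad m_{i+2,s}=m_{is}+d,\qquad \phi^i\phi^{i+1}=fI.
\]
A morphism $\mu:\phi\to\psi$ is a sequence of homomorphisms $\mu^i$ with $\mu^i\phi^i=\psi^i\mu^{i+1}$.
Let $\cG$ consist of the finite direct sums of objects with $r=1$ and $(\phi^0,\phi^1)=(1,f)$ or $(f,1)$.
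The factor category by $\cG$ is written $\uNMF^{\ZZ}_S(f)$.
\end{definition}

Computing $\phi^i\phi^{i+1}\phi^{i+2}$ and $\mu^i\phi^i\phi^{i+1}$ in two ways gives $\phi^if=f\phi^{i+2}$ and $\mu^if=f\mu^{i+2}$, that is,
\begin{equation}\label{eq.per}
\phi^{i+2}=\nu(\phi^i),\qquad \mu^{i+2}=\nu(\mu^i).
\end{equation}
Hence an object amounts to two square matrices $\phi^0,\phi^1$, and a morphism to two matrices $\mu^0,\mu^1$, with entries of the appropriate degrees, such that
\begin{align}
\phi^0\phi^1&=fI, & \phi^1\nu(\phi^0)&=fI,\label{eq.obj}\\
\mu^0\phi^0&=\psi^0\mu^1, & \mu^1\phi^1&=\psi^1\nu(\mu^0).\label{eq.mor}
\end{align}

\begin{theorem}[{\cite[Theorem 6.6]{MU1}}]\label{thm.Eis}
For a noetherian AS-regular algebra $S$ and a homogeneous regular normal element $f$ of positive degree, the assignment $\phi\mapsto\Coker\phi:=\Coker\phi^0$ induces an equivalence $\uNMF^{\ZZ}_S(f)\to\uCM^{\ZZ}(S/(f))$.
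\end{theorem}

\section{Noncommutative Kn\"orrer's Periodicity Theorem}

For the rest of the paper, $S$ is a noetherian AS-regular algebra, $f\in S_d$ is regular normal, and $\sigma,\tau$ are graded algebra automorphisms of $S$ with
\[
\sigma(f)=\tau(f)=f,\qquad \sigma\tau=\tau\sigma=\nu.
\]
We also fix an integer $e$ with $0<e<d$.

\subsection{Ore Extensions}

The algebra $T=S[u;\sigma][v;\tau]$ is generated over $S$ by $u$ and $v$, of degrees $d-e$ and $e$, subject to
\[
au=u\sigma(a),\qquad av=v\tau(a)\quad(a\in S),\qquad uv=vu.
\]
The monomials $u^iv^j$ form a basis of $T$ over $S$ on either side.
It is standard that $T$ is again noetherian AS-regular (see \cite[Theorems 1.2.9 and 7.5.3]{MR} and Rees' lemma \cite[Proposition 3.4(b)]{Le}).
The element $f+uv$ commutes with $u$ and $v$ and satisfies $a(f+uv)=(f+uv)\nu(a)$ for $a\in S$, so it is normal.
Comparing terms of highest degree in $u,v$ shows that it is regular.
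Thus Theorem \ref{thm.Eis} applies to
\[
R:=T/(f+uv).
\]

As in \cite{MU2}, \emph{Kn\"orrer's functor} $\cH:\NMF^{\ZZ}_S(f)\to\NMF^{\ZZ}_T(f+uv)$ is given by
\[
\cH(\phi)^i=\begin{pmatrix}\tau(\phi^i)&uI\\ vI&-\phi^{i+1}\end{pmatrix},\qquad
\cH(\mu)^i=\begin{pmatrix}\tau(\mu^i)&0\\0&\mu^{i+1}\end{pmatrix},
\]
where the $i$-th free module of $\cH(\phi)$ is $(F^i\oplus F^{i+1}(e))\otimes_ST$.
By \eqref{eq.per} and the relations of $T$, we have $\tau(\phi^i)u=u\phi^{i+2}$ and $\phi^{i+1}v=v\tau(\phi^{i+1})$, and likewise for $\mu$.
These are the off-diagonal entries of the required identities $\cH(\phi)^i\cH(\phi)^{i+1}=(f+uv)I$ and $\cH(\mu)^i\cH(\phi)^i=\cH(\psi)^i\cH(\mu)^{i+1}$.
The diagonal entries follow from the defining equations of $\phi$ and $\mu$.

\subsection{An Adjunction}

For an automorphism $\theta$ of $S$, an additive map $\alpha$ between $S$-modules is \emph{$\theta$-linear} if $\alpha(xa)=\alpha(x)\theta(a)$.
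For example, right multiplication by $f$ is $\nu$-linear.

\begin{definition}\label{def.pair}
A \emph{pair} $P=(\alpha:X\rightleftarrows Y:\beta)$ consists of $S$-modules $X$ and $Y$, a $\sigma$-linear map $\alpha:X\to Y$ of degree $d-e$, and a $\tau$-linear map $\beta:Y\to X$ of degree $e$, such that
\[
\beta\alpha(x)=-xf,\qquad \alpha\beta(y)=-yf\qquad(x\in X,\ y\in Y).
\]
A morphism $P\to P'$ consists of homomorphisms $\xi:X\to X'$ and $\eta:Y\to Y'$ with $\xi\beta=\beta'\eta$ and $\eta\alpha=\alpha'\xi$.
A pair is \emph{free} if $X$ and $Y$ are free, and \emph{finite} if they are free of finite rank.
It is \emph{trivial} if it is a direct sum of free pairs in each of which $\alpha$ or $\beta$ is bijective.
We write $\Pair$ for the category of pairs, and $\uPair$ for its factor category by the trivial pairs.
\end{definition}

Any $\sigma$-linear bijection $\alpha$ of degree $d-e$ belongs to exactly one pair.
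Indeed, we must put $\beta(y)=-\alpha^{-1}(y)f$; this map is $\tau$-linear since $\nu\sigma^{-1}=\tau$, and $\alpha\beta(y)=-y\sigma(f)=-yf$.
The same holds for any $\tau$-linear bijection $\beta$ of degree $e$.
Transporting a basis along the bijective map, we see that every trivial pair is a direct sum of trivial pairs of rank one.

For $\phi\in\NMF^{\ZZ}_S(f)$, let $X=F^0$ and $Y=F^1(e)$, and write their bases as rows $\bx$ and $\by$.
Define $P_\phi=(\alpha:X\rightleftarrows Y:\beta)$ by
\begin{equation}\label{eq.dict}
\alpha(\bx)=\by\phi^1,\qquad \beta(\by)=-\bx\,\tau(\phi^0).
\end{equation}
To a morphism $\mu:\phi\to\psi$ we assign the maps $\xi,\eta$ with matrices $\tau(\mu^0),\mu^1$.
The next lemma says that this is only a change of notation.

\begin{lemma}\label{lem.dict}
The assignment $\phi\mapsto P_\phi$ is an equivalence from $\NMF^{\ZZ}_S(f)$ to the category of finite pairs.
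It induces a fully faithful functor $\uNMF^{\ZZ}_S(f)\to\uPair$.
\end{lemma}

\begin{proof}
Given free modules with finite bases $\bx,\by$, a $\sigma$-linear map $\alpha$ and a $\tau$-linear map $\beta$ can be written uniquely in the form \eqref{eq.dict}, and then
\[
\beta\alpha(\bx)=-\bx\,\tau(\phi^0\phi^1),\qquad \alpha\beta(\by)=-\by\,\phi^1\nu(\phi^0).
\]
Two $\nu$-linear maps which agree on a basis are equal, so the equations of a pair are equivalent to \eqref{eq.obj}.
They force $\phi^1$ and $\nu(\phi^0)$ to be injective.
Hence these matrices are square, since an injection $S^r\to S^s$ over a nonzero noetherian ring requires $r\leq s$ \cite[Theorem 1.35]{La}.
In the same way, the equations $\xi\beta=\beta'\eta$ and $\eta\alpha=\alpha'\xi$ are equivalent to \eqref{eq.mor}.
This proves the first claim.

The factorizations $(1,f)$ and $(f,1)$ correspond to the trivial pairs of rank one.
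A morphism from a finite pair to a direct sum of these lands in a finite subsum, and the second claim follows.
\end{proof}

By the presentation of $R$, an $R$-module is the same thing as an $S$-module $M$ with two operators $u,v$ for which
\[
UM:=(\,\cdot\,u:M\rightleftarrows M:\cdot\,v)
\]
is a pair.
This defines a functor $U:\GrMod R\to\Pair$.

To go back, let $P=(\alpha:X\rightleftarrows Y:\beta)$ be a pair.
Write $Xv^i$ for the $S$-submodule $X\otimes v^i$ of $X\otimes_ST$, and define $Yu^i$ similarly.
Right multiplication gives $\tau$-linear bijections $Xv^i\to Xv^{i+1}$ and $\sigma$-linear bijections $Yu^i\to Yu^{i+1}$.
Completing each of them to a pair, we obtain a chain
\begin{equation}\label{eq.chain}
\cdots\underset{v}{\rightleftarrows}Xv^2\underset{v}{\rightleftarrows}Xv\underset{v}{\rightleftarrows}X
\overset{\alpha}{\underset{\beta}{\rightleftarrows}}
Y\overset{u}{\rightleftarrows}Yu\overset{u}{\rightleftarrows}Yu^2\overset{u}{\rightleftarrows}\cdots
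\end{equation}
in which every link is a pair.
On
\[
LP:=\bigoplus_{i\geq0}Xv^i\oplus\bigoplus_{i\geq0}Yu^i,
\]
let $u$ act by the arrows pointing right and $v$ by the arrows pointing left.
Both $uv$ and $vu$ go back and forth along a link, so both act as $-f$.
Thus $LP$ is an $R$-module, generated by $X$ and $Y$.
We obtain a functor $L:\Pair\to\GrMod R$.
Both $L$ and $U$ preserve arbitrary direct sums.

\begin{lemma}\label{lem.adj}
Let $P$ be a pair and $M$ an $R$-module.
\begin{enumerate}
\item There is a natural decomposition $ULP=P\oplus C$, and $C$ is trivial if $P$ is free.
\item Restriction to $P\subset ULP$ is a bijection $\Hom_{\GrMod R}(LP,M)\to\Hom_{\Pair}(P,UM)$.
\item $L$ sends trivial pairs to free modules, and $U$ sends free modules to trivial pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pair $ULP$ is the direct sum of the links of \eqref{eq.chain}.
The middle link is $P$, and every other link contains a bijection.

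(2) The map is injective since $X$ and $Y$ generate $LP$.
Given $(\xi,\eta):P\to UM$, define an $S$-linear map $h:LP\to M$ by $h(xv^i)=\xi(x)v^i$ and $h(yu^i)=\eta(y)u^i$.
It commutes with $u$ on each $Yu^i$ by definition, and on $X$ because $\eta\alpha(x)=\xi(x)u$.
It also does so on $Xv^{i+1}$, since for $z\in Xv^i$ we have
\[
h((zv)u)=-h(z)f=h(z)vu=h(zv)u.
\]
By symmetry, $h$ commutes with $v$.

(3) Let $E$ be a pair with $\alpha$ bijective and with $X$ free on one generator $x$ of degree $n$.
A morphism $E\to UM$ is determined by $m=\xi(x)\in M_n$, since $\eta(\alpha(x))$ must be $mu$.
Every $m$ occurs, since the remaining condition is $-mf=muv$.
By (2) and Yoneda's lemma, $LE\cong R(-n)$.
The case where $\beta$ is bijective is symmetric.
Finally, $U(R(-n))\cong ULE$ is trivial by (1).
Both claims follow by taking direct sums.
\end{proof}

\subsection{Proof of the Periodicity Theorem}

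Lemma \ref{lem.adj} is all that full faithfulness requires.
For density we need two more lemmas, the first of which computes the counit $\varepsilon:LUM\to M$.

\begin{lemma}\label{lem.counit}
For every $R$-module $M$, there is an exact sequence
\[
0\longrightarrow M\otimes_SR\overset{\iota}{\longrightarrow}LUM\overset{\varepsilon}{\longrightarrow}M\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Write $M'$ and $M''$ for the two copies $X$ and $Y$ of $M$ in $LUM$, and $m',m''$ for the copies of $m\in M$.
Then
\[
m'u=(mu)'',\qquad m''v=(mv)',\qquad \varepsilon(m')=\varepsilon(m'')=m.
\]
Define $\iota(m\otimes r)=(m'-m'')r$, so that $\varepsilon\iota=0$.
Modulo $\Img\iota$, we have $m''\equiv m'$, and hence $m'u\equiv(mu)'$ and $m'v\equiv(mv)'$.
Therefore $M'+\Img\iota$ is an $R$-submodule containing $M'$ and $M''$, so it is all of $LUM$.
Since $\varepsilon$ maps $M'$ bijectively onto $M$, it is surjective with kernel $\Img\iota$.

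As $uv=vu=-f$ in $R$, every element of $M\otimes_SR$ has the form
\[
z=m_0\otimes1+\sum_{i=1}^n(m_i\otimes u^i+m_{-i}\otimes v^i).
\]
For $i\geq1$, we have
\[
\iota(m\otimes u^i)=(mu)''u^{i-1}-m''u^i,\qquad \iota(m\otimes v^i)=m'v^i-(mv)'v^{i-1}.
\]
Suppose that $\iota(z)=0$.
If $n\geq1$, the components in $M''u^n$ and $M'v^n$ show that $m_n=m_{-n}=0$.
By descending induction $z=m_0\otimes1$, and then $m_0'-m_0''=0$ gives $z=0$.
\end{proof}

\begin{lemma}\label{lem.fin}
Let $M=\Coker\psi$ with $\psi\in\NMF^{\ZZ}_T(f+uv)$.
Then $M$ is free over $S$, and $UM$ is the direct sum of a finite pair and a trivial pair.
\end{lemma}

\begin{proof}
We have $\ol T=k[u,v]$.
Since $\psi^{-1}\psi^0=(f+uv)I$ reduces to $uvI$ over $k[u,v]$, both $\psi^0$ and $\ol{\psi^0}$ are injective.
So $\psi^0$ is a free resolution of $M$ over $S$, and $\Tor_1^S(M,k)=0$.
As $M$ is bounded below, it is free over $S$ by Lemma \ref{lem.nak}.

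We next split off trivial summands from an arbitrary bounded below free pair $(\alpha:X\rightleftarrows Y:\beta)$.
Choose homogeneous elements $x_j\in X$ whose images form a basis of $\Img(\ol\alpha:\ol X\to\ol Y)$.
By Lemma \ref{lem.nak}, the $\alpha(x_j)$ extend to a basis of $Y$.
Let $Y'$ be spanned by the added basis elements, and put $X'=\alpha^{-1}(Y')$ and $W=\sum_jx_jS$.
Then $W$ is free on the $x_j$, and $\alpha$ induces a bijection $W\to Y/Y'$, so
\[
X=W\oplus X',\qquad Y=\alpha(W)\oplus Y'.
\]
This is a decomposition of pairs: $\beta\alpha(W)=Wf\subset W$, and $\beta(Y')\subset X'$ because $\alpha\beta(Y')=Y'f\subset Y'$.
The first summand is trivial.
The second is free by Lemma \ref{lem.nak}, and $\ol\alpha$ vanishes on it because $\ol{Y'}\cap\Img\ol\alpha=0$.
Now repeat this step on the second summand, with the roles of $\alpha$ and $\beta$ exchanged.

Applied to $UM$, these two steps give $UM=P\oplus C$, where $C$ is trivial and $P=(\alpha:X\rightleftarrows Y:\beta)$ is a free pair with $\ol\alpha=0$ and $\ol\beta=0$.
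As $f\in S_{\geq1}$, the reduction of any pair is a $2$-periodic complex, and the reduction of a trivial pair is exact.
Taking the homology of $u:\ol M\rightleftarrows\ol M:v$, we get
\[
\ol X\cong\Ker u/\Img v,\qquad \ol Y\cong\Ker v/\Img u.
\]
These are subquotients of the finitely generated $k[u,v]$-module $\ol M=\Coker\ol{\psi^0}$, and both are annihilated by $u$ and by $v$.
Hence they are finite dimensional, and $P$ is finite.
\end{proof}

\begin{theorem}\label{thm.main}
The functor $\cH$ induces an equivalence $\underline{\cH}:\uNMF^{\ZZ}_S(f)\to\uNMF^{\ZZ}_T(f+uv)$.
In particular, $\uCM^{\ZZ}(S/(f))\cong\uCM^{\ZZ}(T/(f+uv))$.
\end{theorem}

\begin{proof}
The columns of $\cH(\phi)^0$ present $\Coker\cH(\phi)$ by the generators $\bx,\by$ and the relations
\[
\by v=-\bx\,\tau(\phi^0),\qquad \bx u=\by\phi^1.
\]
By \eqref{eq.dict}, a homomorphism from this module to an $R$-module $M$ is the same as a morphism $P_\phi\to UM$.
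So Lemma \ref{lem.adj} (2) gives an isomorphism
\[
\Coker\cH(\phi)\cong LP_\phi
\]
which is the identity on $\bx$ and $\by$.
It is natural in $\phi$, since on both sides a morphism $\mu$ acts on the generators by $\tau(\mu^0)$ and $\mu^1$.
By Theorem \ref{thm.Eis}, it therefore suffices to show that $\phi\mapsto LP_\phi$ induces an equivalence $\uNMF^{\ZZ}_S(f)\to\uCM^{\ZZ}(R)$.
(This also shows that $\underline{\cH}$ is well defined.)

By Lemma \ref{lem.adj} (3), $L$ and $U$ induce functors between $\uPair$ and $\uGrMod R$.
These are still adjoint, with the same unit and counit.
If $Q$ is a free pair, the unit $Q\to ULQ$ is an isomorphism in $\uPair$ by Lemma \ref{lem.adj} (1).
Hence the map
\[
\uHom(P,Q)\longrightarrow\uHom(P,ULQ)\cong\uHom(LP,LQ)
\]
induced by $L$ is bijective for every pair $P$.
Together with Lemma \ref{lem.dict}, this proves full faithfulness.

By Theorem \ref{thm.Eis}, every object of $\uCM^{\ZZ}(R)$ is isomorphic to some $M=\Coker\psi$.
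By Lemmas \ref{lem.fin} and \ref{lem.dict}, $M\otimes_SR$ is a free $R$-module, and $UM\cong P_\phi\oplus C$ with $\phi\in\NMF^{\ZZ}_S(f)$ and $C$ trivial.
We have $\Ext^1_R(M,R)=0$, and $\Ext_R^1(M,-)$ preserves direct sums because $M$ is finitely generated over a noetherian ring.
So the sequence of Lemma \ref{lem.counit} splits, and
\[
LP_\phi\oplus LC\cong LUM\cong M\oplus(M\otimes_SR).
\]
Since $LC$ is free by Lemma \ref{lem.adj} (3), $LP_\phi\cong M$ in $\uGrMod R$, and thus in its full subcategory $\uCM^{\ZZ}(R)$.
This proves density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.MU}]
The first assertion is Theorem \ref{thm.main} with $\tau=\sigma$ and $e=d/2$.
In this case, every linear combination $w$ of $u$ and $v$ satisfies $aw=w\sigma(a)$ for $a\in S$.
As $\operatorname{char}k\neq2$, the substitution $u\mapsto u+\sqrt{-1}\,v$, $v\mapsto u-\sqrt{-1}\,v$ therefore defines a graded automorphism of $T$ which is the identity on $S$.
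It carries $f+uv$ to $f+u^2+v^2$.
So the latter is regular normal, and $\uNMF^{\ZZ}_T(f+uv)\cong\uNMF^{\ZZ}_T(f+u^2+v^2)$.
The two outer equivalences are given by Theorem \ref{thm.Eis}.
\end{proof}

\begin{remark}
(1) The choice $(\sigma,\tau)=(\nu,\id)$ is always available, so Theorem \ref{thm.main} applies to every homogeneous regular normal element of degree at least $2$.

(2) The proof describes the inverse of Kn\"orrer's functor.
Given $M=\Coker\psi$, regard it as a free $S$-module with the two operators $u$ and $v$, and discard the trivial summands as in Lemma \ref{lem.fin}.
The matrices of $u$ and $v$ on what remains are $\phi^1$ and $-\tau(\phi^0)$, where $\underline{\cH}(\phi)\cong\psi$.
\end{remark}

\end{document}
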